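# The complexity of the partition function of dense subsets at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma(S)$ be the edge density of a set $S$ of vertices in a graph with $n$ vertices. For every $m$ and every $\gamma\ge 2$, we approximate $\sum_{|S|=m}\exp\{\gamma m\sigma(S)\}$ within relative error $\epsilon$, and sample from the associated distribution, in randomized $\gamma^{O(\gamma^2)}(n/\epsilon)^{O(1)}$ time. This is polynomial for $\gamma=O\big(\sqrt{\ln n/\ln\ln n}\big)$ and quasi-polynomial for $\gamma=(\ln n)^{O(1)}$. Both ranges, and the order of the exponent between them, are optimal unless polynomials of polylogarithmic degree can be maximized on $\{0,1\}^N$ in $2^{o(N)}$ time. The algorithm applies to all dense spin systems with bounded pair interactions. We also show that the mean-field formula gives the logarithm of the partition function within $O(\gamma^2\ln m)$.

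## 1. Introduction and main results

Let $G=(V,E)$ be a simple graph with $n$ vertices. The *density* $\sigma(S)$ of a set $S\subset V$ of at least two vertices is the number of edges inside $S$ divided by $\binom{|S|}{2}$. The largest density of an $m$-subset can be efficiently approximated within a factor of about $n^{1/4}$ [B+10], and within an additive error $\alpha$ in $n^{O(\alpha^{-2}\ln n)}$ time [Br18]. We study the counting version of this problem.

**(1.1) Partition function.** Barvinok [Ba15] introduced

$$\operatorname{den}_m(G;\gamma)=\binom nm^{-1}\sum_{S\subset V,\ |S|=m}\exp\{\gamma m\sigma(S)\}.$$

As $\gamma$ grows, the sum concentrates on denser sets, so one wants to know how large a $\gamma$ can be handled. Barvinok and Della Pella [BD18] approximate $\operatorname{den}_m(G;\gamma)$ within relative error $\epsilon$ in deterministic $n^{O(\ln m-\ln\epsilon)}$ time, for a fixed $\gamma<1$ and large enough $n/m$. They ask about larger constants, and they consider an efficient algorithm for $\gamma\gg\ln n$ unlikely.

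We determine how the complexity depends on $\gamma$ when $\gamma$ grows with $n$. The algorithm is randomized, and the matching lower bound rests on a hardness assumption stated in Section 1.5. It turns out that polynomial time ends at $\gamma\asymp\sqrt{\ln n/\ln\ln n}$, while quasi-polynomial time reaches every power of $\ln n$.

**(1.2) Multivariate partition function.** Suppose that $\{1,\dots,n\}$ is split into at least $m\ge1$ non-empty *classes*. Let $X\subset\{0,1\}^n$ consist of the vectors with at most one 1 in each class, and let $X_m\subset X$ consist of those with exactly $m$ ones. Given $\theta\in\mathbb R^n$ and a real symmetric matrix $J$ with

$$|J_{ij}|\le \beta/m\quad\text{for all } i,j,\qquad\text{where }\beta\ge2,$$

we define

$$w(x)=\exp\Big\{\langle\theta,x\rangle+\tfrac12\langle Jx,x\rangle\Big\}\qquad\text{and}\qquad Z=\sum_{x\in X_m}w(x).$$

If the classes are singletons, $\theta=0$ and $J$ is $2\gamma/(m-1)$ times the adjacency matrix of $G$, then $Z=\binom nm\operatorname{den}_m(G;\gamma)$ and we can take $\beta=\max\{2,4|\gamma|\}$. If there are exactly $m$ classes, we get an arbitrary system of $m$ spins, over an alphabet of any size, with external fields and with pair interactions of size at most $\beta/m$.

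We write $\|\cdot\|$ for the $\ell^\infty$ norm and $|\cdot|$ for the Euclidean norm. Implied constants are absolute. Inputs are rational, and we omit factors polynomial in their bit size.

**(1.3) Theorem.** *There is a randomized algorithm which, given the above data and $0<\epsilon<1$, approximates $Z$ within relative error $\epsilon$ with probability at least $3/4$, in*

$$\beta^{O(\beta^2)}\big((n+\|\theta\|)/\epsilon\big)^{O(1)}$$

*time. In the same time one can sample from the distribution $w(x)/Z$ within total variation distance $\epsilon$. In particular, for all $2\le m\le n$ and $\gamma\ge2$, one can approximate $\operatorname{den}_m(G;\gamma)$ in $\gamma^{O(\gamma^2)}(n/\epsilon)^{O(1)}$ time.*

The closest earlier result is due to Koehler, Lee and Risteski [KLR22]. Their algorithm for Ising models with few outlying eigenvalues takes $n^{O(\beta^2)}$ time when the interactions are at most $\beta/n$. It does not cover $m\ll n$ or large alphabets, and that bound is polynomial only for bounded $\beta$. Yi [Yi26] gives a deterministic polynomial time scheme for such Ising models when $\beta$ is fixed, the field is zero and the largest eigenvalue is subcritical.

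One ingredient of the proof is of separate interest. For a class $\Omega$, write $p_\Omega=\sum_{i\in\Omega}p_i$. On the polytope of $p\ge0$ with $\sum_ip_i=m$ and all $p_\Omega\le1$, consider the *mean-field functional*

$$\Phi(p)=\langle\theta,p\rangle+\tfrac12\langle Jp,p\rangle-\sum_ip_i\ln p_i-\sum_\Omega(1-p_\Omega)\ln(1-p_\Omega),$$

and let $\Phi^*$ be its maximum.

**(1.4) Theorem.** *We have $|\ln Z-\Phi^*|=O(\beta^2\ln 2m)$.*

For Ising models with $m$ spins, the general bounds of [JKR18] and [Au21] give $O(\beta^{2/3}m^{2/3})$ and $O(\beta\sqrt m)$ here. Logarithmic bounds for interactions of low rank are in [El20].

**(1.5) Lower bound.** Let $\mathrm{CUBE}(N,t)$ be the following problem. The input is a multilinear polynomial $P$ in $N$ variables, of degree at most $t\le N$, with integer coefficients whose absolute values sum to at most $N^t$. The question is whether $P$ takes a positive value on $\{0,1\}^N$. We consider the hypothesis

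> **(H)** No randomized algorithm solves $\mathrm{CUBE}(N,\lceil\ln^2N\rceil)$ in $2^{o(N)}$ time.

If (H) fails, then the maximum cut of every graph with $N$ vertices, however dense, can be found in $2^{o(N)}$ time. The same goes for satisfiability of CNF formulas with $N$ variables and polynomially many clauses of any width, since Schuler's branching [Sc05] reduces such a formula to $2^{o(N)}$ formulas of width $\lceil\ln^2N\rceil$. We do not assume the Exponential Time Hypothesis for 3-SAT, a refutation of which has been announced (see the references in [JLY26]).

The following reduction is unconditional.

**(1.6) Theorem.** *There is a constant $C$ with the following property. Let $P$ be an instance of $\mathrm{CUBE}(N,t)$ with $N\ge C$, let $1\le r\le\log_2N$ be an integer, let $n\ge N^{Ct2^r}$ be even, and let $C\sqrt{N/r}\le\gamma\le n^{1/12}$. In randomized $n^{O(1)}$ time one can construct graphs $G_0,G_1$ with $n$ vertices such that, with probability at least $0.9$, the difference*

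$$\ln\operatorname{den}_{n/2}(G_1;\gamma)-\ln\operatorname{den}_{n/2}(G_0;\gamma)$$

*is at least $n^{0.9}$ if $P$ takes a positive value on the cube, and at most $n^{0.8}$ otherwise.*

**(1.7) Corollary.** *Assume (H). Let $\gamma(n)$ be non-decreasing and computable in $n^{O(1)}$ time. Suppose that $\gamma(2n)\le2\gamma(n)$ and $\ln\gamma(n)\le(\ln n)^{1/7}$ for large $n$, and that*

$$\gamma(n)\big/\sqrt{\ln n/\ln\ln n}\longrightarrow\infty.$$

*Then no randomized algorithm approximates $\operatorname{den}_{n/2}(G;\gamma(n))$ within a factor of $2$ in $(\ln n)^{o(\gamma^2)}$ time.*

Thus, under (H), polynomial time is impossible for these $\gamma$, and quasi-polynomial time is impossible once $\gamma$ outgrows all powers of $\ln n$. Between the two thresholds, Theorem 1.3 and Corollary 1.7 show that the complexity, for the worst $m$, is $(\ln n)^{\Theta(\gamma^2)}$.

We prove Theorem 1.4 in Sections 2 and 3. In Section 4 we estimate the part of $Z$ near an approximate critical point of $\Phi$, by reducing it to an integral of an analytic function in $O(\beta^2)$ variables. In Section 5 we find the relevant points by a random greedy process and prove Theorem 1.3. The lower bound is proved in Section 6.

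## 2. Preliminaries

**(2.1) A spare class.** We may assume that there are more than $m$ classes. Otherwise, add a singleton class $\{0\}$ with a zero row and column in $J$ and with $\theta_0\le-\|\theta\|-\beta-\ln n$. Every new configuration arises from an old one by replacing one of its $m$ elements by $0$, and this multiplies the weight by at most $1/n$. Hence $Z$ at most doubles, which will be harmless for the algorithm. For Theorem 1.4, we let $\theta_0\to-\infty$.

**(2.2) Product measures.** For $h\in\mathbb R^n$, let

$$\psi(h)=\sum_\Omega\ln\Big(1+\sum_{i\in\Omega}e^{\theta_i+h_i}\Big),\qquad \Psi(h)=\min_{\lambda\in\mathbb R}\big(\psi(h+\lambda\mathbf 1)-\lambda m\big).$$

The minimum is attained at a unique $\lambda=\lambda(h)$. Let $Q_h$ be the probability measure on $X$ proportional to $\exp\langle\theta+h+\lambda\mathbf 1,x\rangle$, and let $p(h)$ be its mean. The classes are independent under $Q_h$, and we write $Q_h(x_\Omega)$ for the probability of the restriction of $x$ to $\Omega$. We have $\sum_ip_i(h)=m$, $\nabla\Psi(h)=p(h)$, and

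$$\ln Q_h(x)=\langle\theta+h,x\rangle-\Psi(h)\quad\text{for }x\in X_m.\tag{2.2.1}$$

For fixed $\lambda$, the expected number of ones increases in every $h_i$. Therefore $|\lambda(g)-\lambda(h)|\le\|g-h\|$, and we get

$$\begin{gathered}|\Psi(g)-\Psi(h)|\le m\|g-h\|,\qquad|\ln Q_g(x_\Omega)-\ln Q_h(x_\Omega)|\le4\|g-h\|,\\ \|p(g)-p(h)\|_1\le4m\|g-h\|.\end{gathered}\tag{2.2.2}$$

The last bound follows from the second by integrating along a segment.

Let $p=p(h)$ and $y=x-p$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have

$$\mathbf E_{Q_h}e^{\langle a,y\rangle}\le\exp\Big\{\sum_ip_ia_i^2\Big\}\quad\text{whenever }\|a\|\le1.\tag{2.2.3}$$

The entropy of $Q_h$ is $\Psi(h)-\langle\theta+h,p\rangle$, so (2.2.1) gives

$$w(x)=Q_h(x)\exp\Big\{\Phi(p)+\langle Jp-h,y\rangle+\tfrac12\langle Jy,y\rangle\Big\}\quad\text{for }x\in X_m.\tag{2.2.4}$$

Finally, let $a\ge0$ have coordinate sum $m$, and let $j_1,\dots,j_T$ be independent with distribution $a/m$. Write $e_j$ for the standard basis vectors. By Hoeffding's inequality,

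$$\mathbf P\Big(\Big\|\frac mT\sum_{t\le T}Je_{j_t}-Ja\Big\|\le\delta\Big)\ge\frac12\quad\text{for}\quad T=T(\delta):=\big\lceil2\beta^2\delta^{-2}\ln4n\big\rceil.\tag{2.2.5}$$

Our first lemma bounds the cost of replacing $h$ by a noisy estimate. We write $\mathrm{KL}$ for relative entropy.

**(2.3) Lemma.** *Fix $h$ and $x\in X_m$. Each of the quantities*

$$\frac1m\ln\frac{Q_h(x)}{Q_g(x)}\qquad\text{and}\qquad\mathrm{KL}\Big(\frac{p(h)}m\,\Big\|\,\frac{p(g)}m\Big)$$

*is at most $2\|g-h\|$. If $g$ is random and $\mathbf Ee^{g_i-h_i}\le e^\tau$ for all $i$, then each has expectation at most $\tau+\|\mathbf Eg-h\|$.*

*Proof.* Let $\Delta(a)=\Psi(g)-\Psi(h)-\langle a,g-h\rangle$. The first quantity is $\Delta(x)/m$. Next,

$$\Delta(p(h))=\mathrm{KL}(Q_h\|Q_g)\ge\sum_ip_i(h)\ln\frac{p_i(h)}{p_i(g)}.$$

Indeed, the omitted terms correspond to empty classes. Their sum is non-negative by the log-sum inequality, because both measures have the same expected number of empty classes.

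So it suffices to bound $\Delta(a)$ for $a\ge0$ with sum $m$. By (2.2.2), $\Delta(a)\le2m\|g-h\|$. With $\lambda=\lambda(h)$, Jensen's inequality gives

$$\mathbf E\Psi(g)\le\mathbf E\psi\big(g+(\lambda-\tau)\mathbf 1\big)-(\lambda-\tau)m\le\Psi(h)+\tau m,$$

which yields the bound on the expectations. ∎

The next two lemmas control the quadratic term in (2.2.4). In both, $p=p(h)$, $y=x-p$, and $R$ is a real symmetric matrix with $|R_{ij}|\le\rho/m$.

**(2.4) Lemma.** *We have*

$$\sum_{x\in X_m}Q_h(x)e^{\langle Ry,y\rangle/2}\ge\frac{e^{-2\rho}}{7\sqrt m}.$$

*Proof.* The number of ones is a sum of independent Bernoulli variables with integer mean $m$, so $m$ is its mode [Da64]. Its variance is at most $m$. Chebyshev's inequality then gives $Q_h(X_m)\ge1/(7\sqrt m)$.

Condition on having $k$ ones, and let $q^{(k)}$ be the conditional mean. The set of occupied classes is a random $k$-subset whose probability is proportional to a product of class weights. By Newton's inequalities for elementary symmetric polynomials, $q^{(k)}$ increases coordinatewise in $k$, and the occupancies of distinct classes are negatively correlated.

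The first fact gives $\|q^{(k)}-q^{(m)}\|_1=|k-m|$. Averaging over $k$, we get $\|p-q^{(m)}\|_1\le\sqrt m$. By the second fact, the covariance matrix of $x$ conditioned on $X_m$ is non-positive off the diagonal. Its rows sum to zero, so the absolute values of its entries sum to at most $2m$. Hence $\sum_{i,j}|\mathbf E(y_iy_j\mid X_m)|\le3m$, and Jensen's inequality finishes the proof. ∎

The upper bound adapts the decoupling proof of the Hanson–Wright inequality [RV13].

**(2.5) Lemma.** *Let $\rho\ge16$, $m\ge\rho^{16}\ln4n$ and $P=\operatorname{diag}(p)$. Suppose that the eigenvalues $\mu_k$ of $P^{1/2}RP^{1/2}$ satisfy $|\mu_k|\le1/6$ and $\sum_k\mu_k^2\le\rho$. Then*

$$\sum_{x\in X_m:\ \|Ry\|\le\rho^{-2}}Q_h(x)e^{\langle Ry,y\rangle/2}\le4e^{23\rho}.$$

*Proof.* Fix an $x$ in the sum. Give the classes independent uniform signs, split $y=y_++y_-$ accordingly, and put $\tilde y=y_+-y_-$. Then

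$$\tfrac12\langle Ry,y\rangle=2\langle Ry_+,y_-\rangle+\tfrac12\langle R\tilde y,\tilde y\rangle.$$

The $\ell^1$ norms of the restrictions of $y$ to the classes are at most $2$ and sum to at most $2m$, so their squares sum to at most $4m$. Hence $\mathbf E\langle R\tilde y,\tilde y\rangle^2\le48\rho^2$, and Hoeffding's inequality gives

$$\mathbf P(\|R\tilde y\|>\rho^{-2})\le2ne^{-m/(8\rho^6)}\le1/4.$$

So with probability at least $1/2$ we have both $\langle R\tilde y,\tilde y\rangle\le14\rho$ and $\|Ry_+\|\le\rho^{-2}$. It follows that

$$e^{\langle Ry,y\rangle/2}\le2e^{7\rho}\,\mathbf E_{\rm signs}\Big[e^{2\langle Ry_+,y_-\rangle}\,\mathbf 1\{\|Ry_+\|\le\rho^{-2}\}\Big].$$

Now fix the signs and average the bracket over all $x\in X$ with respect to $Q_h$. The vectors $y_+$ and $y_-$ are independent. If $\|Ry_+\|\le\rho^{-2}$, then by (2.2.3) the average over $y_-$ is at most $e^{|a|^2/2}$, where $a=\sqrt8P^{1/2}Ry_+$.

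Let $\xi$ be a standard Gaussian vector and let $\mathcal A=\{\xi:\|\sqrt8RP^{1/2}\xi\|\le1\}$. We have $\|\sqrt8RP^{1/2}a\|\le8/\rho\le1/2$, and the coordinates of $\sqrt8RP^{1/2}\xi$ have variance at most $8\rho^2/m$. Thus $\mathbf P(\xi+a\in\mathcal A)\ge1/2$, which means that

$$e^{|a|^2/2}\le2\,\mathbf E_\xi\Big[e^{\langle\sqrt8RP^{1/2}\xi,\,y_+\rangle}\mathbf 1_{\mathcal A}(\xi)\Big].$$

By (2.2.3) again, the average of the right side over $y_+$ is at most

$$2\,\mathbf Ee^{8|P^{1/2}RP^{1/2}\xi|^2}=2\prod_k(1-16\mu_k^2)^{-1/2}\le2e^{16\rho}.\qquad∎$$

**(2.6) Lemma.** *Fix $g\in\mathbb R^n$. The functions $p(g+z)$ and $\Psi(g+z)$ extend holomorphically to $z\in\mathbb C^n$ with $\|z\|<0.01$. There they satisfy $|p_i(g+z)|\le2p_i(g)$ and $|\Psi(g+z)-\Psi(g)|\le m$.*

*Proof.* Let $p=p(g)$. For $|\Lambda-1|\le0.1$, put $\omega_\Omega=\Lambda p_\Omega^{-1}\sum_{i\in\Omega}p_ie^{z_i}-1$. For real $z$, the number $\Lambda=e^{\lambda(g+z)-\lambda(g)}$ is determined by the equation

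$$\sum_\Omega p_\Omega(1-p_\Omega)\frac{\omega_\Omega}{1+p_\Omega\omega_\Omega}=0.$$

Each fraction differs from $\Lambda-1$ by less than $0.03$. By Rouché's theorem, the equation has a unique root in $|\Lambda-1|<0.1$. The root is simple, so it is holomorphic in $z$, and it is real for real $z$. The required extensions are

$$p_i(g+z)=\frac{p_i\Lambda e^{z_i}}{1+p_\Omega\omega_\Omega}\quad(i\in\Omega),\qquad\Psi(g+z)=\Psi(g)+\sum_\Omega\ln(1+p_\Omega\omega_\Omega)-m\ln\Lambda.$$

The bounds follow since $|\omega_\Omega|<0.12$. ∎

## 3. Proof of Theorem 1.4

**(3.1) The lower bound.** Let $p^*$ maximize $\Phi$ and let $h^*=Jp^*$. Then $p^*$ also maximizes the strictly concave function obtained from $\Phi$ by replacing its quadratic term by $\langle h^*,p\rangle$. Therefore

$$p^*=p(h^*)\quad\text{and}\quad h^*=Jp(h^*).\tag{3.1.1}$$

By (2.2.4) and Lemma 2.4,

$$Z\ge e^{\Phi^*-2\beta}/(7\sqrt m).\tag{3.1.2}$$

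**(3.2) A field for every configuration.** For $x\in X_m$, Brouwer's theorem gives $h_x\in[-\beta,\beta]^n$ with

$$h_x=\tfrac12J\big(x+p(h_x)\big).$$

For $h=h_x$, the two terms with $y$ in (2.2.4) cancel. Hence

$$w(x)\le e^{\Phi^*}Q_{h_x}(x).\tag{3.2.1}$$

Theorem 1.4 follows by summing (3.2.1) over $x$ and applying the next lemma.

**(3.3) Lemma.** *There is a probability measure $\nu$ on $X$ such that $Q_{h_x}(x)\le(2m)^{O(\beta^2)}\nu(x)$ for all $x\in X_m$.*

*Proof.* We generate $x\in X$, together with auxiliary indices $j_1,\dots,j_m$, in $m$ rounds. First, assign each class independently to a uniformly random round. Let $x^{\le t}$ be the part of $x$ in the classes of the first $t$ rounds. Put

$$g_t=0\ \text{ for }t<\beta,\qquad g_t=\frac m{2t}J\Big(x^{\le t}+\sum_{s\le t}e_{j_s}\Big)\ \text{ for }t\ge\beta.$$

In round $t+1$, draw the classes of that round from their marginals under $Q_{g_t}$, and draw $j_{t+1}$ from $p(g_t)/m$. Let $\nu$ be the law of the resulting $x$.

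Now fix $x\in X_m$, and let $h=h_x$ and $p=p(h)$. From here on, expectations are over the assignment of rounds and over *independent* indices $j_s$ with law $p/m$, and $g_t$ is computed from the fixed $x$. Changing the law of the indices and applying Jensen's inequality, we get

$$\ln\nu(x)\ge\frac1m\sum_{t=0}^{m-1}\sum_\Omega\mathbf E\ln Q_{g_t^\Omega}(x_\Omega)-\sum_{t=0}^{m-1}\mathbf E\,\mathrm{KL}\Big(\frac pm\,\Big\|\,\frac{p(g_t)}m\Big).\tag{3.3.1}$$

Here $g_t^\Omega$ is $g_t$ with the contribution of $\Omega$ to $x^{\le t}$ removed. It has the law of $g_t$ conditioned on $\Omega$ being in round $t+1$.

We can have $g_t^\Omega\ne g_t$ only if $t\ge\beta$, the class $\Omega$ is one of the $m$ occupied ones, and its round is at most $t$. The last event has probability $t/m$, and then $\|g_t^\Omega-g_t\|\le\beta/(2t)$. By (2.2.2),

$$\sum_\Omega\mathbf E\ln Q_{g_t^\Omega}(x_\Omega)\ge\mathbf E\ln Q_{g_t}(x)-2\beta.$$

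For $t\ge\beta$ we have $\mathbf Eg_t=\frac12J(x+p)=h$. Each coordinate of $g_t$ is a sum of independent terms of absolute value at most $\beta/(2t)\le1/2$. Of these, $m$ are present with probability $t/m$ each, and $t$ come from the indices. Therefore

$$\ln\mathbf Ee^{(g_t-h)_i}\le\frac{\beta^2}{4t}+\frac{\beta^2}{8t}\le\frac{\beta^2}t.$$

Let $c_t=2\beta$ for $t<\beta$ and $c_t=\beta^2/t$ otherwise. Applying Lemma 2.3 to both sums in (3.3.1), we obtain

$$\ln\nu(x)\ge\ln Q_h(x)-2\beta-2\sum_{t=0}^{m-1}c_t\ge\ln Q_h(x)-O(\beta^2\ln2m).\qquad∎$$

## 4. Computing the partition function near a fixed point

Theorem 1.4 loses a factor of $m^{O(\beta^2)}$, which is too much for large $m$. We recover it by computing an integral in $O(\beta^2)$ variables. Summing over a grid would again cost $m^{O(\beta^2)}$. Instead we use recurrences obtained by integration by parts, a device familiar from Feynman integrals [CT81].

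**(4.1) Lemma.** *Let $d\ge1$ and $A\ge2$. Let $f$ be holomorphic near the polydisc $\{v\in\mathbb C^d:\|v\|\le8d\}$, real at real points, with $|f|\le A$ on the polydisc. Using $(d\ln8A)^{O(d)}A^{O(1)}$ operations and evaluations of $f$, one can compute a number $\mathcal I$ such that*

$$e^{-d-2}\int_{[-1,1]^d}e^f\,dv\ \le\ \mathcal I\ \le\ 8\int_{[-2,2]^d}e^f\,dv.$$

*Proof.* Write $f=\sum_ac_av^a$, and let $|a|$ be the degree of a multi-index $a$. Cauchy's estimates give

$$\sum_a|c_a|4^{|a|}\le A\Big(1-\frac1{2d}\Big)^{-d}\le2A.$$

Let $q=\lceil\log_28A\rceil$, and let $\tilde f$ be obtained from $f$ by reducing all exponents modulo $q$. It can be computed by interpolation at the points whose coordinates are $q$-th roots of unity. It has degree at most $dq$, and the absolute values of its coefficients sum to at most $2A$. On $[-2,2]^d$ we have $|f-\tilde f|\le4A2^{-q}\le1/2$.

Let $L=4dq$, $U(v)=\sum_kv_k^L$ and

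$$\mathcal I_0=\int_{\mathbb R^d}e^{\tilde f-U}\,dv.$$

For $\|v\|>2$ we have $|\tilde f|\le2A\|v\|^{dq}\le U/4$ and $U/4\ge A+2d$. Since $\int e^{-U/2}\le3^d$, this region contributes at most $e^{-A}\le\int_{[-1,1]^d}e^f$. On $[-1,1]^d$ we have $U\le d$. Hence any approximation of $\mathcal I_0$ within a factor of $2$ can serve as $\mathcal I$.

We expand $e^{\tilde f}$ in powers of $\tilde f$. The terms after the $N$-th sum to at most $2^{-N}e^{2|\tilde f|}$ in absolute value, and

$$2|\tilde f|\le4A(1+\sqrt U)\le4A+8A^2+U/2.$$

As $\mathcal I_0\ge e^{-A-d-1}$, it suffices to take $N=O(A^2+d)$. It remains to compute the moments

$$M_j(a)=\int_{\mathbb R^d}v^a\tilde f^je^{-U}\,dv$$

for $a=0$ and $j\le N$. We compute them for all $|a|\le(d+1)L$, in order of increasing $j$ and then increasing $|a|$. There are $L^{O(d)}$ such $a$.

The numbers $M_0(a)$ are products of one-dimensional Gamma integrals. Let $j\ge1$. If all $a_k\le L-2$, we use

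$$M_j(a)=\sum_c\tilde f_c\,M_{j-1}(a+c),$$

where $\tilde f_c$ are the coefficients of $\tilde f$. Here $|a+c|\le(d+1)L$. Otherwise $a=b+(L-1)e_k$ for some $k$ and some $b\ge0$. Since the integral of $\partial_k(v^b\tilde f^je^{-U})$ vanishes,

$$L\,M_j(a)=b_k\,M_j(b-e_k)+j\sum_c(\partial_k\tilde f)_c\,M_{j-1}(b+c).$$

All multi-indices on the right have degree less than $|a|$. So the recurrence stays within the table, and the time bound follows. ∎

From now on,

$$\rho=C_0\beta^2\quad\text{and}\quad\kappa=\rho^{-8},$$

where $C_0$ is a sufficiently large absolute constant. We call $g\in[-\beta,\beta]^n$ *admissible* if $\|Jp(g)-g\|\le\kappa$. Let

$$Z_g=\sum_{x\in X_m:\ \|Jx-g\|\le\kappa}w(x).$$

**(4.2) Lemma.** *Suppose that $m\ge\rho^{16}\ln4n$. Given an admissible $g$, in $(\beta\ln4n)^{O(\beta^2)}(n+\|\theta\|)^{O(1)}$ time one can compute a number $Y_g$ such that*

$$e^{-O(\rho)}Z_g\le Y_g\le e^{O(\rho)}\sqrt m\,Z.$$

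*Proof.* As in [KLR22], we treat large positive eigenvalues by the Hubbard–Stratonovich transform and large negative ones by a self-consistent tilt. Here the eigenvalues are taken relative to $p^0=p(g)$.

*Step 1. Splitting $J$.* Let $D=\operatorname{diag}(p^0)$, and let $\mu_k$ and $\xi_k$ be the eigenvalues and orthonormal eigenvectors of $D^{1/2}JD^{1/2}$. We have

$$\sum_k\mu_k^2=\sum_{i,j}p_i^0p_j^0J_{ij}^2\le\beta^2.$$

Form the columns $|\mu_k|^{-1/2}JD^{1/2}\xi_k$. Let $B$ be the matrix of those with $\mu_k>1/12$, and $B'$ the matrix of those with $\mu_k<-1/12$. Then $B$ has $d\le144\beta^2$ columns. Put

$$R=J-BB^{\mathsf T}\quad\text{and}\quad R_0=R+B'B'^{\mathsf T}.$$

Then $R\preceq R_0$ and

$$D^{1/2}R_0D^{1/2}=\sum_{|\mu_k|\le1/12}\mu_k\xi_k\xi_k^{\mathsf T}.$$

For every real $y$, Bessel's inequality gives

$$|B^{\mathsf T}y|^2+|B'^{\mathsf T}y|^2\le12|D^{1/2}Jy|^2\le12m\|Jy\|^2.\tag{4.2.1}$$

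Taking $y=e_i$, we see that the rows of $(B\ B')$ have squared length at most $12\beta^2/m$. Hence the entries of $R$ and $R_0$ are at most $\rho/m$ in absolute value, and

$$\|R_0y\|\le13\beta\|Jy\|.\tag{4.2.2}$$

For $u\in\mathbb R^d$, let

$$w(x,u)=\exp\Big\{\langle\theta+Bu,x\rangle+\tfrac12\langle Rx,x\rangle-\tfrac12|u|^2\Big\}=w(x)e^{-|u-B^{\mathsf T}x|^2/2}.$$

Define $Z(u)$ and $Z_g(u)$ like $Z$ and $Z_g$, with $w(x,u)$ in place of $w(x)$. Put $u_0=B^{\mathsf T}p^0$ and $s=3\kappa\sqrt{\rho m}$, so that $s\ge3$.

If $x$ contributes to $Z_g$, then $\|J(x-p^0)\|\le2\kappa$. By (4.2.1), the cube $\|u-u_0\|\le s$ then contains the cube $\|u-B^{\mathsf T}x\|\le1$. Therefore

$$Z_g\le\frac{2^d}{(2\pi)^{d/2}}\int_{\|u-u_0\|\le s}Z_g(u)\,du,\qquad Z\ge\frac1{(2\pi)^{d/2}}\int_{\|u-u_0\|\le2s}Z(u)\,du.\tag{4.2.3}$$

*Step 2. The tilt.* We claim that for complex $u$ with $\|u-u_0\|\le9ds$, the equation

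$$h=Bu+Rp(h)\tag{4.2.4}$$

has a solution $h(u)$ with $\|h(u)-g\|\le6\rho^{-4}$, holomorphic in $u$ and real for real $u$.

Let $H$ be the Hessian of $\Psi$ at $g$. If $\Sigma$ is the covariance matrix of $Q_g$, then $H=\Sigma-\Sigma\mathbf 1\mathbf 1^{\mathsf T}\Sigma/\langle\Sigma\mathbf 1,\mathbf 1\rangle$. So $0\preceq H\preceq\Sigma\preceq D$, and hence $H^{1/2}RH^{1/2}\preceq I/12$. We have

$$(I-RH)^{-1}=I+RH^{1/2}\big(I-H^{1/2}RH^{1/2}\big)^{-1}H^{1/2}.$$

The rows of $RH^{1/2}$ have length at most $\rho/\sqrt m$, and $|H^{1/2}z|\le\sqrt m\|z\|$. Thus $(I-RH)^{-1}$ has norm at most $3\rho$ on $\ell^\infty$.

With $h=g+z$, equation (4.2.4) becomes

$$z=(I-RH)^{-1}\big(b+\mathcal N(z)\big),\tag{4.2.5}$$

where

$$b=B(u-u_0)+Jp^0-g\quad\text{and}\quad\mathcal N(z)=R\big(p(g+z)-p^0-Hz\big).$$

We have $\|b\|\le27d^{3/2}\rho\kappa+\kappa\le\rho^{-5}$. By Lemma 2.6, $\|Rp(g+z)\|\le2\rho$ for $\|z\|<0.01$. By Cauchy's estimates, $\mathcal N$ has Lipschitz constant $O(\rho^{-3})$ on the ball $\|z\|\le6\rho^{-4}$.

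On this ball the right side of (4.2.5) has Lipschitz constant $O(\rho^{-2})\le1/2$, and it sends $0$ to a point of norm at most $3\rho^{-4}$. So it is a contraction of the ball. Iterating it from $z=0$ proves the claim and computes $h(u)$.

*Step 3. The integrand.* With $h=h(u)$ and $p=p(h)$, define

$$F(u)=\Psi(h)-\tfrac12\langle Rp,p\rangle-\tfrac12\langle u,u\rangle,$$

where $\langle\cdot,\cdot\rangle$ is extended bilinearly. This function is holomorphic. By Lemma 2.6 and (4.2.1), we have $|F(u)-F(u_0)|=O(\rho m)$.

For real $u$ and $y=x-p$, equations (2.2.1) and (4.2.4) give

$$w(x,u)=e^{F(u)}Q_h(x)e^{\langle Ry,y\rangle/2}.$$

By Lemma 2.4,

$$Z(u)\ge e^{F(u)-2\rho}/(7\sqrt m).$$

If $x$ contributes to $Z_g$, then $\|Jy\|\le2\kappa+24\beta\rho^{-4}$ by (2.2.2), and so $\|R_0y\|\le\rho^{-2}$ by (4.2.2). Since $p\le2p^0$, Lemma 2.5 applies to $R_0$. As $R\preceq R_0$, we get

$$Z_g(u)\le4e^{F(u)+23\rho}.$$

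Apply Lemma 4.1 to $f(v)=F(u_0+sv)-F(u_0)$ with $A=O(\rho m)$, and output

$$Y_g=(2\pi)^{-d/2}s^de^{F(u_0)}\mathcal I.$$

If $d=0$, take $\mathcal I=1$. The required inequalities follow from (4.2.3). ∎

## 5. Proof of Theorem 1.3

We look for fixed points by the following *urn process*. Start with $g_0=0$. For $t=1,2,\dots$, draw $j_t$ from the distribution $p(g_{t-1})/m$ and put

$$g_t=\frac mt\sum_{s\le t}Je_{j_s}.$$

This is a positive temperature analogue of the greedy algorithm of Mathieu and Schudy [MS08]. It comes close to every approximate fixed point, stable or not, with a substantial probability.

**(5.1) Lemma.** *Let $0<\delta<1$, let $T=T(\delta)$ be as in (2.2.5), and suppose that $\|Jp(h)-h\|\le1/T$. Then $\|g_T-Jp(h)\|\le\delta$ with probability at least $T^{-O(\beta^2)}$.*

*Proof.* Let $\mathbf P_1$ be the law of $(j_1,\dots,j_T)$ in the urn process. Let $\mathbf P_0$ be the law of independent indices drawn from $p(h)/m$. Under $\mathbf P_0$, for $t\ge1$ we have $\|\mathbf Eg_t-h\|\le1/T$, and Hoeffding's lemma gives $\ln\mathbf Ee^{(g_t-h)_i}\le\beta^2/(2t)+1/T$. By the chain rule and Lemma 2.3,

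$$\mathrm{KL}(\mathbf P_0\|\mathbf P_1)\le2\|h\|+\sum_{t=1}^{T-1}\Big(\frac{\beta^2}{2t}+\frac2T\Big)=O(\beta^2\ln T).$$

The event $\mathcal A$ in question has $\mathbf P_0(\mathcal A)\ge1/2$ by (2.2.5). It remains to use

$$\mathrm{KL}(\mathbf P_0\|\mathbf P_1)\ge\mathbf P_0(\mathcal A)\ln\frac1{\mathbf P_1(\mathcal A)}-\ln2.\qquad∎$$

We now fix $\delta=\kappa/(9\beta)$ and $T=T(\delta)$, so that $T\le(\beta\ln4n)^{O(1)}$. We call $x\in X_m$ *typical* if $\|Jx-Jp(h_x)\|\le1/T$.

**(5.2) Lemma.** *If $m\ge T^{10}$, then the typical configurations have total weight at least $Z/2$.*

*Proof.* Let $\eta=1/(64\beta^2T^2)$. Every $h_x$ has the form $Ja$, where $a\ge0$ has sum $m$. By (2.2.5), there is a set of at most $n^{T(\eta)}$ vectors $g$ such that every $h_x$ is within $\eta$ of one of them.

If $x$ is not typical and $\|g-h_x\|\le\eta$, then (2.2.2) and Lemma 2.3 give

$$\|Jx-Jp(g)\|\ge\frac1{2T}\quad\text{and}\quad Q_{h_x}(x)\le e^{2\eta m}Q_g(x).$$

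Apply (2.2.3) with $a=\pm mJe_i/(4\beta^2T)$. By Markov's inequality, the first of these conditions has $Q_g$-probability at most $2ne^{-4\eta m}$. By (3.2.1), the configurations that are not typical have total weight at most

$$2n^{T(\eta)+1}e^{\Phi^*-2\eta m}.$$

Since $T(\eta)=O(\beta^6T^4\ln4n)$ and $m\ge T^{10}$, this is at most $Z/2$ by (3.1.2). ∎

**(5.3) A crude approximation.** We show that $Z$ can be approximated within a factor of $K$ in time $K$, with probability at least $3/4$, for some

$$K=(\beta\ln4n)^{O(\beta^2)}(n+\|\theta\|)^{O(1)}.$$

*Suppose that $m<T^{10}$.* By Theorem 1.4, it suffices to find $\Phi^*$ within an additive constant. Apply Lemma 5.1 to the fixed point $h^*$ of (3.1.1), with $1/(\beta m)$ in place of $\delta$. Among $(\beta\ln4n)^{O(\beta^2)}$ independent runs of the urn process, with probability at least $3/4$ one ends at a $g$ with $\|g-h^*\|\le1/(\beta m)$.

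The differential of $\Phi(p(h))$ is $\langle Jp(h)-h,\,dp(h)\rangle$. By (2.2.2), this function has Lipschitz constant at most $8\beta m$ on $[-\beta,\beta]^n$. So the largest value of $\Phi(p(g))$ found lies in $[\Phi^*-8,\Phi^*]$.

*Suppose that $m\ge T^{10}$.* Let $g=g_T$, and let $x$ be typical. Then $\|Jp(h_x)-h_x\|\le1/T\le\delta$. By Lemma 5.1, we have $\|g-Jp(h_x)\|\le\delta$ with probability at least $\alpha=T^{-O(\beta^2)}$. In that event $\|g-Jx\|\le2\delta$ and $\|g-h_x\|\le2\delta$, and (2.2.2) gives

$$\|Jp(g)-g\|\le8\beta\delta+\delta\le\kappa.$$

Thus $g$ is admissible and $x$ contributes to $Z_g$. By Lemma 5.2,

$$\mathbf E\big[Z_g\mathbf 1\{g\text{ is admissible}\}\big]\ge\alpha Z/2.$$

Since $Z_g\le Z$, with probability at least $\alpha/4$ the vector $g$ is admissible and $Z_g\ge\alpha Z/4$. We make $O(1/\alpha)$ runs and output the largest $Y_g$ over the admissible outcomes. By Lemma 4.2, this is the required approximation.

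Finally, $(\ln4n)^{\beta^2}\le\max\{\beta^{4\beta^2},4n\}$, as one sees by comparing $\ln4n$ with $\beta^4$. Hence

$$K\le\beta^{O(\beta^2)}(n+\|\theta\|)^{O(1)}.$$

**(5.4) The algorithm.** We improve the crude approximation by the method of Sinclair and Jerrum [SJ89]. We recall it in order to track the dependence on $K$.

Consider the tree of partial assignments $v=(x_1,\dots,x_j)$ that extend to $X_m$, and let $Z_v$ be the total weight of the extensions of $v$. Setting $x_i=0$ deletes $i$. Setting $x_i=1$ deletes the class of $i$, decreases $m$ by one and adds $Je_i$ to $\theta$. So, up to an explicit factor, $Z_v$ is either $1$ or a partition function as in Section 1.2, with the same $\beta$ and with $\|\theta\|$ increased by at most $\beta$.

By (5.3), we can compute estimates $Y_v$ of $Z_v$ within a factor of $K$, with $Y_v=Z_v$ at the leaves. We compute each estimate when it is first needed and store it. Taking medians of repeated runs makes it arbitrarily unlikely that any estimate we use is wrong.

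Give the edge from $v$ to its parent the weight $Y_v$, and run the lazy random walk from the root. Its stationary measure gives mass at least $1/(2nK^2)$ to the root and at least $1/(2nK)$ to the leaves, on which it is proportional to $w$.

The weighted degrees in the subtree of $v$ sum to at most $2(n+1)K^2Y_v$. Any set of nodes that avoids the root is covered by the subtrees of those of its nodes whose parents lie outside it. Hence the conductance is at least $1/(4(n+1)K^2)$. By Cheeger's inequality, we can sample from $w/Z$ within total variation distance $\epsilon$ in time polynomial in $n$, $K$ and $\ln(1/\epsilon)$.

To approximate $Z$, descend the tree. At each node, use samples to choose a child of conditional probability at least $1/3$, and estimate that probability within relative error $\epsilon/(4n)$. Output the weight of the final leaf divided by the product of the estimates.

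**(5.5) Precision.** For the vectors $h$ that occur, $|\lambda(h)|=O(\|\theta\|+\beta+\ln n)$. So all probabilities by which we divide have logarithms of polynomial size. Implicit quantities are found by one-variable root finding or by a contraction. The estimates of Lemma 4.2 have slack, so it suffices to diagonalize a close approximation of $D^{1/2}JD^{1/2}$. The recurrence of Lemma 4.1 has polynomial depth and loses polynomially many digits per step. Thus a number of digits polynomial in $n$, $\beta$, $\|\theta\|$ and $\ln(1/\epsilon)$ is enough throughout. This proves Theorem 1.3. ∎

## 6. Proofs of Theorem 1.6 and Corollary 1.7

We construct a rotation invariant model on the sphere in $\mathbb R^k$ that breaks its symmetry at $\gamma=O(\sqrt k)$. All directions of its magnetization are equally good, so a very small perturbation can make it optimize a polynomial of high degree. Such a polynomial can read many bits from each coordinate. Packing bits into larger symbols is also the basis of the lower bounds in [LMS18].

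Let

$$q=2^r,\qquad k=\lceil N/r\rceil+1,\qquad\ell=2tq+2q+2.$$

Then $\ell\equiv2\pmod4$, and $k$ is large if $C$ is.

**(6.1) Lemma.** *In $N^{O(\ell)}$ time one can construct a form $\Pi$ of degree $\ell$ on $\mathbb R^k$, whose coefficients have absolute values summing to at most $N^{O(\ell)}$, with the following properties. If $P\le0$ on the cube, then $\Pi\le0$ on $\mathbb R^k$. Otherwise $\Pi\ge N^{-O(\ell)}$ at some unit vector.*

*Proof.* Split the variables into $k-1$ groups of at most $r$ bits, and encode the $i$-th group by $v_i\in\{1,\dots,q\}$. By Lagrange interpolation, each bit is a polynomial in $v_i$ of degree less than $q$. Substitution turns $P$ into a polynomial $P_1(v)$ of degree at most $tq$.

Let $\Lambda=N^{O(\ell)}$, $\Lambda\ge1$, bound both the sum of the absolute values of the coefficients of $P_1$ and its $\ell^\infty$ Lipschitz constant on $[0,q+1]^{k-1}$. Put

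$$P_2(v)=P_1(v)-\frac12-16\Lambda^3(1+|v|^2)^{tq}\sum_{i=1}^{k-1}\prod_{a=1}^q(v_i-a)^2.$$

If $P$ takes a positive value, then $P_2\ge1/2$ at a point of the grid $\{1,\dots,q\}^{k-1}$.

Suppose that $P\le0$ on the cube. Within $\ell^\infty$ distance $1/(2\Lambda)$ of the grid we have $P_1\le1/2$. Elsewhere, $\prod_a|v_i-a|\ge1/(4\Lambda)$ for some $i$, so the last term of $P_2$ is at least $|P_1|$ in absolute value. Hence $P_2\le0$ everywhere.

We let $\Pi$ be the homogenization of $P_2$ to the even degree $\ell$. ∎

**(6.2) A continuous model.** Let $\mathbb S$ and $\mathbb B$ be the unit sphere and the unit ball in $\mathbb R^k$, with uniform probability measures $da$ and $ds$. On $\mathbb B$, define

$$\varphi(s)=\varepsilon\,\Pi(\partial)(1-|s|^2)^\ell,$$

where $\Pi(\partial)$ is the differential operator with symbol $\Pi$. Estimating the coefficients, we can choose $\varepsilon=N^{-O(\ell)}$ so that $|\varphi|\le1$. The function $(1-|s|^2)^\ell$ vanishes to order $\ell$ on the boundary, so we can integrate by parts $\ell$ times without boundary terms. In particular, $\int_{\mathbb B}\varphi\,ds=0$.

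On the disjoint union $\mathbb S\sqcup\mathbb B$, consider the probability measures

$$\pi_j=\tfrac12\,da+\tfrac12\big(1+j\varphi(s)\big)\,ds,\qquad j=0,1.$$

Let $b=100\sqrt k$. Define a symmetric kernel by

$$W(a,a')=\operatorname{sign}\langle a,a'\rangle,\qquad W(a,s)=\frac{\langle a,s\rangle}{b\ell},\qquad W(s,s')=0$$

for $a,a'\in\mathbb S$ and $s,s'\in\mathbb B$. Let

$$\chi(z)=\frac{1+z}2\ln(1+z)+\frac{1-z}2\ln(1-z).$$

For a probability measure $\pi$, put

$$\mathcal E(\pi)=\max_z\Big\{\frac b2\iint W(\omega,\omega')z(\omega)z(\omega')\,d\pi\,d\pi-\int\chi(z)\,d\pi\Big\},$$

where $z$ ranges over measurable functions with values in $[-1,1]$. The maximum exists by weak compactness. Any maximizer satisfies, almost everywhere,

$$z(\omega)=\tanh\Big(b\int W(\omega,\omega')z(\omega')\,d\pi(\omega')\Big).\tag{6.2.1}$$

**(6.3) Lemma.** *If $P\le0$ on the cube, then $\mathcal E(\pi_1)\le\mathcal E(\pi_0)$. Otherwise $\mathcal E(\pi_1)\ge\mathcal E(\pi_0)+N^{-O(\ell)}$.*

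*Proof.* For $z:\mathbb S\to[-1,1]$, let $v=\int_{\mathbb S}az(a)\,da$, so that $|v|\le1$. Let $\mathcal T$ be the operator on $L^2(\mathbb S)$ with kernel $\operatorname{sign}\langle a,a'\rangle$, and let $f=\ln\cosh$. Optimizing the values on $\mathbb B$ pointwise, we get

$$\mathcal E(\pi_j)=\max_z\Big\{\frac b8\langle\mathcal Tz,z\rangle-\frac12\int_{\mathbb S}\chi(z)\,da+\frac12\int_{\mathbb B}(1+j\varphi)\,f\Big(\frac{\langle v,s\rangle}{2\ell}\Big)ds\Big\}.\tag{6.3.1}$$

Integrating by parts, we see that the expression for $j=1$ minus that for $j=0$ equals

$$\frac{\varepsilon\,\Pi(v)}{2(2\ell)^\ell}\int_{\mathbb B}(1-|s|^2)^\ell f^{(\ell)}\Big(\frac{\langle v,s\rangle}{2\ell}\Big)ds.\tag{6.3.2}$$

Since $\ell\equiv2\pmod4$, the partial fraction expansion of $\tanh$ gives

$$f^{(\ell)}(x)=(\ell-1)!\sum_{j\in\mathbb Z}\big(\pi(j+\tfrac12)+ix\big)^{-\ell}.$$

For real $x$ with $|x|\le1/(2\ell)$, every term has argument at most $1/\pi$ in absolute value. The terms with $j=0,-1$ then show that $f^{(\ell)}(x)\ge2^{-\ell}$. The ball $|s|\le1-1/k$ has measure at least $1/4$, so the integral in (6.3.2) is at least $(2k)^{-\ell}/4$. In particular, (6.3.2) has the sign of $\Pi(v)$, which proves the first claim.

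For the second claim, we show that a maximizer for $\pi_0$ has $|v|\ge1/k$. The operator $\mathcal T$ commutes with rotations, so it is a scalar on each space of spherical harmonics. It vanishes on even functions. On linear functions its eigenvalue is $\alpha=\int|a_1|\,da$, and $1/\sqrt{3k}\le\alpha\le1/\sqrt k$. The remaining spaces have dimension at least $\binom k3$, and $\mathcal T$ has Hilbert–Schmidt norm $1$. Therefore

$$\langle\mathcal Tz,z\rangle=\alpha k|v|^2+O(k^{-3/2}).$$

For $z=\operatorname{sign}a_1$ we have $|v|=\alpha$, and the expression in (6.3.1) with $j=0$ is at least $2$. If $|v|<1/k$, it is at most $1/2+O(1/k)$. So indeed $|v|\ge1/k$ at a maximizer.

The expression for $j=0$ is rotation invariant. We can therefore choose the maximizer so that $v$ points along the unit vector of Lemma 6.1. Then (6.3.2) is at least $N^{-O(\ell)}$. ∎

Next we pass to a finite sample. Related statements for general Ising models are in [JKM18].

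**(6.4) Lemma.** *Let $\hat\pi$ be the empirical measure of $m$ independent points with law $\pi\in\{\pi_0,\pi_1\}$. Then $\mathbf E|\mathcal E(\hat\pi)-\mathcal E(\pi)|=O\big(b^2\sqrt{k/m}\big)$.*

*Proof.* Let $\mathcal W$ be the class of functions $W(\cdot,\omega)$. Let $\mathcal G$ consist of the functions $\tanh\big(b\int W(\cdot,\omega)\,d\nu(\omega)\big)$, where $\nu$ is a signed measure of total variation at most $1$. By (6.2.1), both maxima are attained in $\mathcal G$.

We use standard facts on Rademacher averages, see Chapters 4 and 14 of [LT91]. The functions in $\mathcal W$ are made of signs of linear forms, which have VC dimension $O(k)$, and of linear forms of norm at most $1$. So $\mathcal W$ has Rademacher average $O(\sqrt{k/m})$. Integrating against $\nu$ does not increase it.

The functions $\tanh$ and $\chi\circ\tanh$ are $1$-Lipschitz, and $4zW=(z+W)^2-(z-W)^2$. By the contraction principle, the classes $\chi\circ\mathcal G$ and $\mathcal G\cdot\mathcal W$ have Rademacher averages $O(b\sqrt{k/m})$. Let $\Delta$ be the supremum of $|\int F\,d(\hat\pi-\pi)|$ over $F$ in these two classes. By symmetrization, $\mathbf E\Delta=O(b\sqrt{k/m})$.

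For $z\in\mathcal G$, replace $\pi$ by $\hat\pi$ in one integration at a time. This changes the functional by at most $(b+1)\Delta$. ∎

**(6.5) Proof of Theorem 1.6.** Let $m=n/2$. To construct $G_j$, draw independent points $\omega_1,\dots,\omega_m$ from $\pi_j$, and let $\hat\pi$ be their empirical measure. For $i<i'$, draw independent signs $A_{ii'}=A_{i'i}$ with mean

$$\frac{2b(m-1)}{\gamma m}W(\omega_i,\omega_{i'}).$$

This is possible since $\gamma\ge2b$. The vertices of $G_j$ are the pairs $(i,\tau)$ with $\tau=\pm1$. We join $(i,\tau)$ and $(i',\tau')$ if $i\ne i'$ and $\tau\tau'A_{ii'}=1$.

The polynomial $\varphi$ has at most $N^{O(\ell)}\le n$ terms, and we sample from $\pi_1$ by rejection. With polynomially many digits, the construction takes $n^{O(1)}$ time and is correct up to total variation distance $0.01$.

We apply Theorem 1.4 with $\beta=4\gamma$. Write $z_i=p_{(i,1)}-p_{(i,-1)}$ and $y_i=p_{(i,1)}+p_{(i,-1)}$, so that $\sum_iy_i=m$. The quadratic term of $\Phi$ is

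$$\frac\gamma{2(m-1)}\sum_{i\ne i'}\big(y_iy_{i'}+A_{ii'}z_iz_{i'}\big).$$

For fixed $z$, both this term and the entropy are largest when all $y_i=1$. Hence

$$\Phi^*=\frac{\gamma m}2+n\ln2+\max_{z\in[-1,1]^m}\Big\{\frac\gamma{2(m-1)}\sum_{i\ne i'}A_{ii'}z_iz_{i'}-2\sum_i\chi(z_i)\Big\}.$$

Apply Hoeffding's inequality and a union bound over the vertices of the cube. With probability at least $0.99$, replacing the signs $A_{ii'}$ by their means changes the maximum by $O(\gamma\sqrt m)$. Adding the diagonal terms changes it by at most $b$ and turns it into $n\mathcal E(\hat\pi)$. By Lemma 6.4 and Theorem 1.4, with probability at least $0.97$,

$$\ln\operatorname{den}_m(G_j;\gamma)=\frac{\gamma m}2+n\ln2-\ln\binom nm+n\mathcal E(\pi_j)+O(\gamma^3\sqrt n).$$

The error term is $O(n^{3/4})$. If $C$ is large, then $n$ times the gap in Lemma 6.3 is at least $2n^{0.9}$. The theorem follows. ∎

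**(6.6) Proof of Corollary 1.7.** Let $r(n)=\lfloor\frac12\log_2\ln n\rfloor$. Given an instance of $\mathrm{CUBE}(N,t)$ with $t=\lceil\ln^2N\rceil$, choose the least even $n$ such that $r(n)\gamma(n)^2\ge C^2N$. Since $\gamma(2n)\le2\gamma(n)$, we have

$$N=\Theta(\gamma^2\ln\ln n).$$

By the assumptions on $\gamma$, it follows that $\ln n=o(N)$ and $\ln N=O((\ln n)^{1/7})$. In particular, $2^r\le N$ and $t2^r\ln N=O((\ln n)^{13/14})$. So Theorem 1.6 applies for large $N$.

The reduction takes $n^{O(1)}=2^{o(N)}$ time. A bounded number of calls to an algorithm with running time $(\ln n)^{o(\gamma^2)}=2^{o(N)}$ would then decide the instance, contradicting (H). ∎
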